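\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{l}}
\newcommand{\Zl}{\overline{\mathbb{Z}}_{l}}
\newcommand{\Fl}{\overline{\mathbb{F}}_{l}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Unitary periods and a Frobenius--Schur indicator]{Unitary periods of supercuspidal representations of $\GL_n(F)$ and a Frobenius--Schur indicator}
\author{Claude}
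\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a separable quadratic extension $F/F_0$ of non-archimedean local fields of residue characteristic $p$. For odd $p$, Zou proved that a supercuspidal representation of $\GL_n(F)$, over an algebraically closed field of characteristic different from $p$, is distinguished by a unitary group exactly when it is Galois invariant, and that the multiplicity is then one. We give a short local proof, valid for every $p$. Over $\mathbb{C}$, the Cayley transform identifies the multiplicity with a twisted Frobenius--Schur indicator. The modular case is deduced from the complex one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $F_0$ of residue characteristic $p$ and a separable quadratic extension $F$ of it, with Galois group $\{1,\sigma\}$. Put $G=\GL_n(F)$ and $g^*=\sigma({}^tg)$. Each $x\in G$ with $x^*=x$ gives a \emph{unitary involution}
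\[
\tau_x(g)=x(g^*)^{-1}x^{-1},
\]
whose fixed points form the \emph{unitary group} $H_x$. A representation $\pi$ of $G$ is \emph{distinguished} by $H_x$ if $\Hom_{H_x}(\pi,1)\neq0$. A conjecture of Jacquet \cite{Jac} predicts, for supercuspidal $\pi$, that this happens exactly when $\pi^\sigma:=\pi\circ\sigma$ is isomorphic to $\pi$.

For complex representations and $p$-adic fields, Feigon, Lapid and Offen \cite{FLO} settled the conjecture by comparing global relative trace formulas. Local proofs in special cases are due to Hakim--Mao \cite{HMao}, Prasad \cite{Pra} and Hakim--Murnaghan \cite{HMur}. Zou \cite{Zou} gave a local proof for all odd $p$, which also covers modular coefficients. It constructs selfdual simple types, determines the double cosets that can carry an invariant linear form, and ends with results on finite unitary, orthogonal and symplectic groups. Cui, Lanard and Lu \cite{CLL} later deduced the criterion in odd characteristic $l$ from the complex one, and so obtained it for $2$-adic fields.

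This paper reproves the three main results of \cite{Zou}, with no condition on $p$. Let $R$ be an algebraically closed field of characteristic $l\geq 0$, with $l\neq p$.

\begin{theorem}\label{main}
Let $\pi$ be a supercuspidal representation of $G$ over $R$, and let $H_x$ be any unitary group. Then $\Hom_{H_x}(\pi,1)\neq0$ if and only if $\pi^\sigma\cong\pi$.
\end{theorem}

\begin{theorem}\label{mult}
When these conditions hold, $\Hom_{H_x}(\pi,1)$ has dimension one.
\end{theorem}

\begin{theorem}\label{lift}
Every $\sigma$-invariant supercuspidal representation of $G$ over $\Fl$ is the reduction of an integral $\sigma$-invariant supercuspidal representation over $\Ql$.
\end{theorem}

Here is the argument. Let $\pi$ be a complex unitary cuspidal representation, let $f$ be a normalized matrix coefficient, and put $\tau=\tau_1$. The set $X$ of invertible hermitian matrices has two $G$-orbits $X^\pm$. In section \ref{secind} we see from Schur orthogonality that, after truncation,
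\[
\int_{X^\pm}\int_{H_x}f(h)\,dh\,dx\qquad\text{and}\qquad\frac12\int_Gf(y\tau(y))\,dy
\]
compute respectively the multiplicity attached to $X^\pm$ and an indicator $\epsilon(\pi)\in\{0,\pm1\}$, which is non-zero exactly when $\pi^\sigma\cong\pi$. The point is that the Cayley transform
\[
y\longmapsto(x,h)=(y+y^*,\,y\tau(y))
\]
carries $dy$ to $dx\,dh$. It remains to compare the truncations and to show that the two orbits contribute equally. Section \ref{seccomp} does both at once. Thus each multiplicity equals $\epsilon(\pi)$, which gives both directions of Theorem \ref{main} together with Theorem \ref{mult}. Section \ref{secmod} deduces the modular case. Sections \ref{secnot} and \ref{secprel} contain the change of variables and the general facts that we quote.

The proof uses no global method, no selfdual type and no distinction result over finite fields, and it does not separate ramified from unramified extensions. The theory of types is needed only to change the coefficient field, through statements in which no involution appears. We do not treat the complementary result of \cite[section 9]{Zou} on cuspidal representations that are not supercuspidal.

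Several of the ideas have earlier sources. Over finite fields, the relation between unitary periods and twisted indicators goes back to Gow \cite{Gow} and Kawanaka--Matsuyama \cite{KM}. The closest $p$-adic work is that of Beuzart-Plessis \cite{BP}, who uses a local trace formula to express multiplicities for Galois pairs through characters, and to compare them for inner forms. Proposition \ref{specX} is the cuspidal case of the spectral side of that formula, and the equality of the two contributions is an instance of that comparison; we prove both directly, without characters or weighted orbital integrals. Lemma \ref{HC} is a version for $\GL_n$ of an estimate of Harish-Chandra \cite{HC}, and the vanishing in Proposition \ref{orbit} is a form of the Selberg principle. Truncating by a lattice of matrices is the device of Godement--Jacquet \cite{GJ}. In section \ref{secmod}, the use of projective envelopes and commutative endomorphism algebras follows S\'echerre \cite{Sec} and Zou, and the parity argument for odd $l$ is found in \cite{CLL}. For $l=2$ we take the square root of a symmetric form, as in Fong's lemma for finite groups, and test it on the Whittaker line, in the manner of Prasad's work on signs of selfdual representations.

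\section{Notation and basic constructions}\label{secnot}

\subsection{Notation}

Let $\oo$, $\varpi$, $v$ and $q$ be the ring of integers, a uniformizer, the normalized valuation and the residue cardinality of $F$, and put $|\cdot|=q^{-v(\cdot)}$. Let $\varpi_0$ be a uniformizer of $F_0$, let $\eta$ be the quadratic character of $F_0^\times$ attached to $F$, and let $F^1$ be the kernel of the norm on $F^\times$.

For a matrix $g$, we write $v(g)$ for the least valuation of its entries, and $\disc g$ for the discriminant of its characteristic polynomial. Put $K=\GL_n(\oo)$ and
\begin{gather*}
K_r=1+\varpi^r\M_n(\oo),\qquad \Omega_r=\{g\in G: v(g)\geq-r,\ v(g^{-1})\geq-r\},\\
G(b)=\{g\in G: b\leq v(\det g)<b+n\}.
\end{gather*}
The sets $\Omega_r$ are compact and $K$-bi-invariant, and $G(b)$ is a fundamental domain for $\varpi^{\mathbb Z}$. Representations are smooth, and cuspidal ones are irreducible.

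\subsection{Hermitian matrices and the Cayley transform}

Let $G$ act on $\M_n(F)$ by $g\cdot y=gyg^*$. The stabilizer of $x\in X$ is $H_x$. The orbits in $X$ are the two sets $X^\pm=\{x:\eta(\det x)=\pm1\}$. (This classical fact holds in every characteristic. Hermitian forms can be diagonalized, and a binary one is a multiple of the reduced norm of a quaternion algebra, so it represents $1$.) Put
\[
Y=\{(x,h):x\in X,\ h\in H_x\},\qquad g\cdot(x,h)=(g\cdot x,ghg^{-1}).
\]

Let $\mathcal H^\pm=\{y\in\M_n(F):y^*=\pm y\}$. The map $y\mapsto y+y^*$ gives an exact sequence
\[
0\longrightarrow\mathcal H^-\longrightarrow\M_n(F)\longrightarrow\mathcal H^+\longrightarrow0.
\]
Choose additive Haar measures $d^+$ on these three spaces, compatible with the sequence. An element $g\in G$ acts on each of $\mathcal H^\pm$ with modulus $|\det g|^n$. We use the invariant measures $dg=|\det g|^{-n}d^+g$ on $G$ and $dx=|\det x|^{-n/2}d^+x$ on $X$. The Lie algebra of $H_x$ is $\{\xi:\xi x\in\mathcal H^-\}$, and we give $H_x$ the Haar measure $dh$ whose density at $1$ is $|\det x|^{-n/2}d^+(\xi x)$. Then $dx\,dh$ is a $G$-invariant measure on $Y$.

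\begin{lemma}\label{cayley}
(1) On each orbit $G\cdot x\cong G/H_x$, the measure $dx$ is the quotient of $dg$ by $dh$.

(2) The map $y\mapsto(y+y^*,y\tau(y))$ is an equivariant, measure-preserving bijection between subsets of full measure of $G$ and $Y$. Its inverse is
\[
y(x,h)=h(1+h)^{-1}x.
\]
\end{lemma}

\begin{proof}
The differential of $g\mapsto g\cdot x$ at $1$ is $\xi\mapsto\xi x+(\xi x)^*$, and $d^+\xi=|\det x|^{-n}d^+(\xi x)$ on $\M_n(F)$. This gives (1).

Suppose that $y$ and $x=y+y^*$ are invertible, and put $h=y\tau(y)$. Then $y=hy^*$ and $y^*=yh^*$. So $h$ fixes $y$, $y^*$ and $x$, and
\[
x=(1+h^{-1})y=y(1+h)^*.
\]
Conversely, let $(x,h)\in Y$ with $1+h$ invertible, and put $y=y(x,h)$. Since $xh^*=h^{-1}x$, we have $y^*=(1+h)^{-1}x$, whence $y+y^*=x$ and $y=hy^*$. The excluded set in $G$ is the zero set of a non-zero polynomial. The excluded set in $H_x$ meets each coset of $F^1$ in a finite set. So both are null.

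Finally, fix $x$ and differentiate $y=x-(1+h)^{-1}x$ in the direction $\xi h$. The result is $(1+h)^{-1}\xi y=(1+h)^{-1}\cdot(\xi x)$. The action of $(1+h)^{-1}$ on $\mathcal H^-$ has modulus $|\det y|^n|\det x|^{-n}$, because $|\det h|=1$. Therefore $|\det y|^{-n}d^+y=dx\,dh$.
\end{proof}

\subsection{Regular elements}\label{regular}

Let $h\in G$ with $\disc h\neq0$, and suppose that $X^h=\{x\in X:h\in H_x\}$ is not empty. The commutant of $h$ is the \'etale algebra $L=F[h]$, over which $F^n$ is free of rank one. For $x\in X^h$, the formula $t^\dagger=xt^*x^{-1}$ defines an involution of $L$. It extends $\sigma$ and sends $h$ to $h^{-1}$, so it does not depend on $x$. Let $L_0$ be its fixed algebra, so that $L=L_0\otimes_{F_0}F$. We have
\begin{equation}\label{fibre}
X^h=L_0^\times x,\qquad t\cdot(ux)=tt^\dagger ux\quad(t,u\in L^\times).
\end{equation}
In particular $L^\times$ has finitely many orbits in $X^h$, and the stabilizer of $(x,h)$ is the torus $L^1=\{t:tt^\dagger=1\}$.

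\begin{lemma}\label{half}
If $L^1$ is compact, exactly half of the $L^\times$-orbits in $X^h$ lie in $X^+$.
\end{lemma}

\begin{proof}
No field factor of $L_0$ contains $F$, so the character $\eta\circ\mathrm N_{L_0/F_0}$ of $L_0^\times$ is non-trivial by local class field theory. Now use \eqref{fibre} and $\det(ux)=\mathrm N_{L_0/F_0}(u)\det x$.
\end{proof}

Let $\mathcal C$ be the set of $G$-conjugacy classes of such $h$. The $G$-orbits in $Y$ correspond to the conjugacy classes of the two unitary groups. By Lemma \ref{cayley}.(1), the sum of the Weyl integration formulas for these two groups reads
\begin{equation}\label{weyl}
\int_Y\Psi=\int_{\mathcal C}\ \sum_{x\in L^\times\backslash X^h}\ \int_{G/L^1}\Psi(g\cdot x,ghg^{-1})\,dg\,d\mu(h)
\end{equation}
for integrable $\Psi$. Near $h$, the measure $\mu$ is the Weyl density $|\disc t|^{1/2}dt$ on $L^1$, where $dt$ is the Haar measure used to form the quotient measure on $G/L^1$. The same $\mu$ serves for all $x$, since neither the torus nor the density depends on $x$.

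\section{Preliminaries on cuspidal representations}\label{secprel}

\subsection{Coefficients and duality}

\begin{proposition}\label{basic}
Let $(\pi,V)$ be a cuspidal representation of $G$ over $R$.

(1) Its matrix coefficients have compact support modulo the centre.

(2) The representation $g\mapsto\pi({}^tg^{-1})$ is isomorphic to $\pi^\vee$. Hence $\pi^\sigma\cong\pi$ if and only if $\pi\circ\tau\cong\pi^\vee$.

(3) For a non-degenerate character $\psi$ of the upper unitriangular group $U$, the space of coinvariants $V_{U,\psi}$ has dimension one.
\end{proposition}

Over $\mathbb C$ these facts are in \cite{BZ}. In general, see \cite[II.2.7, III.1, III.5.10]{Vig} for (1) and (3), and \cite[Proposition 8.4]{SV} for (2). We use (3) only when $l=2$.

\subsection{Types and their projective envelopes}

The following statement is used only in section \ref{secmod}.

\begin{proposition}\label{types}
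Let $\pi$ be a supercuspidal representation of $G$ over $\Fl$. There are an open subgroup $\bJ$, containing the centre and compact modulo it, and an irreducible representation $\lambda$ of $J=\{g\in\bJ:v(\det g)=0\}$, with the following properties.

(1) The representation $\pi$ is compactly induced from an extension $\Lambda$ of $\lambda$ to $\bJ$.

(2) The projective envelope of $\lambda$ has $\lambda$ as its only composition factor, and its endomorphism algebra is $\Fl[T]/(T^{l^k})$ for some $k\geq0$. Its lift to $\Zl$ splits over $\Ql$ into $l^k$ pairwise non-isomorphic irreducible representations $\tilde\lambda$, each of which reduces to $\lambda$.

(3) Each $\tilde\lambda$ extends to $\bJ$. The extensions of $\lambda$ and of the various $\tilde\lambda$ induce cuspidal representations of $G$, and non-isomorphic extensions induce non-isomorphic representations.
\end{proposition}

Here $(\bJ,\Lambda)$ is an extended maximal simple type. Parts (1) and (3) belong to the classification of cuspidal representations; see \cite[6.2, 8.4]{BK}, \cite[III.4.29, III.5]{Vig} and \cite[section 3]{MS}. For (2), see \cite[III.2.9, III.4.28]{Vig} and \cite[Proposition B.1.2]{Dat}.

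\subsection{Change of coefficient field}\label{field}

Unramified characters of $G$ are $\sigma$-invariant and trivial on every $H_x$, and those over $\Fl$ lift to $\Zl$. After a twist we may therefore assume, in all three theorems, that $\varpi_0$ acts trivially. The central character then has finite order, so $\pi$ has a model over the algebraic closure of the prime field \cite[II.4]{Vig}, and this model is again supercuspidal. Extension of scalars between algebraically closed fields preserves irreducibility and cuspidality. It commutes with taking $H_x$-coinvariants and with forming $\Hom_G(\pi,\pi^\sigma)$. So the case $R=\mathbb C$, with $\pi$ unitary, settles all fields of characteristic $0$, and the case $R=\Fl$ settles all fields of characteristic $l$.

\section{The indicator theorem}\label{secind}

In this section and the next, $(\pi,V)$ is a complex unitary cuspidal representation. If $\pi^\sigma\not\cong\pi$, put $\epsilon(\pi)=0$. Otherwise Proposition \ref{basic}.(2) gives an antiunitary operator $T$ on $V$ with $T\pi(g)=\pi(\tau(g))T$. Its square is a scalar of modulus one which commutes with $T$, so it is $\pm1$, and we put $\epsilon(\pi)=T^2$.

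\begin{theorem}[The indicator theorem]\label{indicator}
For every $x\in X$, we have
\[
\dim\Hom_{H_x}(\pi,1)=\epsilon(\pi).
\]
\end{theorem}

Since a dimension is not negative, this proves Theorems \ref{main} and \ref{mult} in characteristic $0$.

Scale the measures so that Schur orthogonality takes the form
\begin{equation}\label{schur}
\int_{G(b)}\ip{\pi(g)w_1}{w_1'}\overline{\ip{\pi(g)w_2}{w_2'}}\,dg=\ip{w_1}{w_2}\overline{\ip{w_1'}{w_2'}}.
\end{equation}
Fix a unit vector $w_0\in V$. Define $f\in C_c^\infty(G)$ by $f(g)=\ip{\pi(g)w_0}{w_0}$ if $v(\det g)=0$, and $f(g)=0$ otherwise. For an integer $a\geq1$, let $\phi_a$ be the characteristic function of the compact set
\[
\{y\in G: v(y)\geq0,\ 2na\leq v(\det y)<2n(a+1)\},
\]
and put
\[
I_a^\pm=\int_{X^\pm}\phi_a(x)\int_{H_x}f(h)\,dh\,dx,\qquad I_a=\int_G\phi_a(y)f(y\tau(y))\,dy.
\]
Let $\mathcal D=G(0)\sqcup G(n)$, a fundamental domain for $(\varpi\sigma(\varpi))^{\mathbb Z}$. Rescaling $x$ and $y$ by $(\varpi\sigma(\varpi))^a$ replaces $\phi_a$, in both integrals, by the characteristic function of $\mathcal D_a=\{y\in\mathcal D:v(y)\geq-2a\}$. These open sets increase to $\mathcal D$.

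Theorem \ref{indicator} follows from the next two propositions and from Theorem \ref{comparison}, which says that $I_a-2I_a^\pm$ tends to $0$.

\begin{proposition}\label{specX}
For $x\in X^\pm$, we have $\lim_aI_a^\pm=\dim\Hom_{H_x}(\pi,1)$ in $[0,\infty]$.
\end{proposition}

\begin{proof}
Put $H=H_x$. The hermitian form $\beta(w,w')=\int_H\ip{\pi(h)w}{w'}dh$ descends to the space of coinvariants $V_H$. By \eqref{schur} we have $w=\int_{G(b)}\ip{w}{\pi(g)w_0}\pi(g)w_0\,dg$, and this integral is a finite sum. Hence, in $V_H$,
\[
w=\int_{H\backslash G(b)}\beta(w,\pi(g)w_0)\,\pi(g)w_0\,dg,
\]
and therefore
\[
\beta(w,w)=\int_{H\backslash G(b)}|\beta(w,\pi(g)w_0)|^2\,dg.
\]
These two identities show that $\beta$ is positive definite on $V_H$. As $V_H$ has at most countable dimension, it has an orthonormal basis. Summing the second identity over this basis gives
\[
\dim V_H=\int_{H\backslash G(b)}\beta(\pi(g)w_0,\pi(g)w_0)\,dg.
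\]
The integrand is non-negative and equals the integral of $f$ over $H_{g^{-1}\cdot x}$. For a suitable $b$, the map $g\mapsto g^{-1}\cdot x$ identifies $H\backslash G(b)$ with $X^\pm\cap\mathcal D$. We conclude by Lemma \ref{cayley}.(1) and monotone convergence.
\end{proof}

\begin{proposition}\label{specG}
For large $a$, we have $I_a=2\epsilon(\pi)$.
\end{proposition}

\begin{proof}
Choose $K_r$ fixing $w_0$, and an orthonormal basis $w_1,\dots,w_m$ of $V^{K_r}$. We have $K_r\mathcal D_a=\mathcal D_a$ and $\tau(K_r)=K_r$. Replacing $y$ by $ky$ and averaging over $k\in K_r$ gives
\[
I_a=\sum_{i=1}^m\int_{\mathcal D_a}\ip{\pi(y)w_i}{w_0}\ip{\pi(\tau(y))w_0}{w_i}\,dy.
\]
The integrands have compact support in $\mathcal D$, so for large $a$ we may integrate over $\mathcal D$. If $\pi\circ\tau\not\cong\pi^\vee$, the result is $0$, since coefficients of inequivalent cuspidal representations are orthogonal. Otherwise the second factor equals $\overline{\ip{\pi(y)Tw_0}{Tw_i}}$. By \eqref{schur},
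\[
I_a=2\sum_i\ip{w_i}{Tw_0}\overline{\ip{w_0}{Tw_i}}=2\epsilon(\pi)\sum_i|\ip{Tw_0}{w_i}|^2=2\epsilon(\pi),
\]
because $Tw_0$ is a unit vector of $V^{K_r}$.
\end{proof}

\section{The comparison theorem}\label{seccomp}

\begin{theorem}[The comparison theorem]\label{comparison}
For either sign, $\lim_a(I_a-2I_a^\pm)=0$.
\end{theorem}

Extend $f$ by zero to $\M_n(F)$. Fix $c\geq1$ such that $f$ is supported in $\Omega_c$ and invariant under translation by $\varpi^c\M_n(\oo)$. By cuspidality, $f$ has integral zero on every coset of the unipotent radical of a proper parabolic subgroup. The same properties hold for the $K$-conjugates of $f$. Implied constants may depend on $F/F_0$, $n$ and $c$. Put
\[
d(h)=\max\{1,\ v(\disc h),\ v(\det(1+h))\}.
\]
We show that the classes for which $d(h)$ is small compared with $a$ contribute exactly zero, and that the remaining ones occupy a set of small measure.

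\subsection{A consequence of cuspidality}

\begin{lemma}\label{HC}
Let $r\geq1$ and $h\in\Omega_r$, with $v(\disc h)\leq r$. Then the average
\[
f_r(g)=\frac1{\vol K_r}\int_{K_r}f(gkhk^{-1}g^{-1})\,dk
\]
is supported in $F^\times\Omega_{O(r)}$.
\end{lemma}

\begin{proof}
By the Cartan decomposition, after replacing $f$ and $h$ by $K$-conjugates, we may take $g=\mathrm{diag}(\varpi^{a_1},\dots,\varpi^{a_n})$ with $a_1\leq\dots\leq a_n$. Let $c_1,c_2$ be large constants and put $s=r+c_1$. It suffices to prove that $f_r(g)=0$ if $a_{i+1}-a_i\geq r+2s+c_2$ for some $i$.

Use blocks of sizes $i$ and $n-i$, and let $N$ be the group of matrices $u=\left(\begin{smallmatrix}1&\nu\\0&1\end{smallmatrix}\right)$ with $v(\nu)\geq-s$. Then $g^{-1}Ng\subset K_r$. So it is enough to show that $\int_Nf(uh'u^{-1})\,du=0$ for every $h'=gkhk^{-1}g^{-1}$ with $k\in K_r$. The set of these $h'$ is stable under conjugation by $N$, so we may assume that $h'\in\Omega_c$. Write $h'=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. Then $v(C)\geq2s+c_2$, and
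\[
f(uh'u^{-1})=f\begin{pmatrix}A+\nu C&B+\nu D-A\nu-\nu C\nu\\C&D-C\nu\end{pmatrix}=f\begin{pmatrix}A&B+\nu D-A\nu\\0&D\end{pmatrix}.
\]
Replacing $C$ by $0$ does not change the valuation of $\disc h'$, which is at most $r$. The new discriminant is $\rho^2\disc A\disc D$, where $\rho$ is the determinant of the linear map $\nu\mapsto\nu D-A\nu$. Hence $v(\rho)\leq r+O(1)$. By Cramer's rule, if $c_1$ is large, the image of $\{v(\nu)\geq-s\}$ under this map contains all blocks of valuation at least $-c$. Our integral is therefore a multiple of the integral of $f\left(\begin{smallmatrix}A&B'\\0&D\end{smallmatrix}\right)$ over all $B'$, which is zero.
\end{proof}

Put $\theta(h)=\int_{G(b)}f_r(g)\,dg$. This does not depend on $b$. Nor does it depend on $r$, since $f_r$ is an average of right $K_r$-translates of $f_{r'}$ when $r'\geq r$.

\begin{corollary}\label{zeta}
Let $h$ and $r$ be as in Lemma \ref{HC}. Let $\Phi$ be a function on $\M_n(F)$, supported in $\varpi^{-r}\M_n(\oo)$ and invariant under translation by $\varpi^r\M_n(\oo)$. If $b/r$ exceeds a suitable constant, then
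\[
\int_{G(b)}f(ghg^{-1})\Phi(g)\,dg=\theta(h)\Phi(0).
\]
\end{corollary}

\begin{proof}
The function $\Phi$ is right $K_{2r}$-invariant, so the integral equals $\int_{G(b)}f_{2r}\Phi$. If $g\in G(b)$ and $f_{2r}(g)\neq0$, then $v(g)\geq b/n-O(r)$ by Lemma \ref{HC}, and so $\Phi(g)=\Phi(0)$.
\end{proof}

\subsection{The contribution of a regular orbit}

\begin{proposition}\label{orbit}
There is a constant $\kappa$ with the following property. Let $h$ be as in \S\ref{regular}, and let $a\geq\kappa d(h)$. Then
\[
\int_{G/L^1}f(ghg^{-1})\,\phi_a(g\cdot z)\,dg
\]
has the same value for all $z$ of the form $x$ or $y(x,h)$, with $x\in X^h$. This value is zero if $L^1$ is not compact.
\end{proposition}

\begin{proof}
Put $d=d(h)$. We may assume that $h$ has a conjugate in $\Omega_c$, as otherwise all the integrals vanish.

\emph{Step 1: choice of representatives.} Conjugate $h$ so that the maximal order $\oo_L$ of $L$ preserves $\oo^n$. Then $L\cap\M_n(\oo)=\oo_L$. The elements $\varpi^ch^{\pm1}$ are integral over $\oo$, so $h\in\Omega_c$. Every $\oo_L$-stable lattice has the form $u\oo^n$ with $u\in L^\times$.

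Let $x\in X^h$. The lattice $x\oo^n$ is $\oo_L$-stable, because $tx=x(t^\dagger)^*$. So $u^{-1}x\in K$ for some $u\in L^\times$. Applying $*$ gives $(u^\dagger)^{-1}x\in K$, so $u^\dagger\in u\oo_L^\times$. Replacing $x$ by $t\cdot x$, with $t\in L^\times$, does not change the integrals, and multiplies $u$ by $tt^\dagger$. We can thus arrange that $u$ has normalized valuation $0$ or $1$ in each field factor of $L$. Then $x\in\Omega_1$, and both choices of $z$ lie in $\Omega_{O(d)}$.

\emph{Step 2: unfolding.} Choose one member $e_i$, for $1\leq i\leq m$, from each pair $\{e,e^\dagger\}$ of primitive idempotents of $L$ with $e\neq e^\dagger$. Thus $L^1$ is compact exactly when $m=0$. The elements
\[
\varpi e_i+\sigma(\varpi)^{-1}e_i^\dagger+(1-e_i-e_i^\dagger)
\]
generate a discrete cocompact subgroup $\Gamma$ of $L^1$, and the conditions $v(ge_i)=0$ define a fundamental domain for $G/\Gamma$. Hence $\vol(L^1/\Gamma)$ times our integral is the integral of $f(ghg^{-1})$ over the $g\in G(b)$ such that
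\begin{equation}\label{cond}
v(gzg^*)\geq0\qquad\text{and}\qquad v(ge_i)=0\quad(1\leq i\leq m).
\end{equation}
Here $b=na-\lfloor v(\det z)/2\rfloor=na+O(d)$.

\emph{Step 3: a bound for $g$.} We claim that \eqref{cond} and $ghg^{-1}\in\Omega_c$ imply $v(g)\geq-r_0$, for some $r_0\geq 0$ with $r_0=O(d)$. The lattice $g^{-1}\oo^n$ is stable under $\alpha=\varpi^ch$, and $\disc(\alpha)\oo_L\subset\oo[\alpha]$. Write the $\oo_L$-lattice that it generates as $t^{-1}\oo^n$, with $t\in L^\times$. Then
\[
\disc(\alpha)\,t^{-1}\oo^n\subset g^{-1}\oo^n\subset t^{-1}\oo^n,
\]
so $g=g_0t$ with $g_0\in\Omega_{O(d)}$. For a primitive idempotent $e$, let $v_e(t)$ be the valuation of $te$ in the field $Le$, normalized to extend $v$; its integer part is $v(te)$. By \eqref{fibre} we have $tt^\dagger z=g_0^{-1}\cdot(g\cdot z)$. So \eqref{cond} gives
\[
v_e(t)+v_{e^\dagger}(t)\geq-O(d)\ \text{ for all }e,\qquad |v_{e_i}(t)|=O(d)\ \text{ for all }i.
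\]
It follows that $v_e(t)\geq-O(d)$ for all $e$, which proves the claim.

\emph{Step 4: conclusion.} Let $\Phi$ be the characteristic function of the set of $g\in\M_n(F)$ satisfying \eqref{cond} and $v(g)\geq-r_0$. Corollary \ref{zeta} applies to $h$ and $\Phi$ with some $r=O(d)$. If $\kappa$ is large, our integral is therefore $\theta(h)\Phi(0)/\vol(L^1/\Gamma)$. Finally, $\Phi(0)=1$ if $m=0$, and $\Phi(0)=0$ otherwise.
\end{proof}

\subsection{The volume of the nearly singular set}

\begin{lemma}\label{volume}
The function $d(h)$ is finite almost everywhere on $Y$. For every $\kappa'>0$, the set
\[
E=\{(x,h)\in Y: h\in\Omega_c,\ v(x)\geq0,\ v(\det x)\leq\kappa'd(h)\}
\]
has finite measure.
\end{lemma}

\begin{proof}
We first find, for any $c$, constants $c'$ and $\delta>0$ such that
\begin{equation}\label{small}
\vol\{h\in H_t\cap\Omega_c:d(h)\geq d\}=O(q^{-\delta d})\vol(H_t\cap\Omega_{c'})
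\end{equation}
for all diagonal $t\in X$ and all $d\geq1$. Consider a polynomial of fixed degree $k\geq1$ whose leading coefficient has fixed absolute value. It can have valuation at least $d$ only within distance $O(q^{-d/k})$ of a root. So it does so on a proportion $O(q^{-\delta d})$ of $F^1$, or of $\oo\cap F_0$.

The group $F^1$ acts on $H_t\cap\Omega_c$ by scalars, preserving $dh$ and $v(\disc h)$. Apply the preceding remark to $\zeta\mapsto\det(1+\zeta h)$. This gives the required bound for the set where $v(\det(1+h))\geq d$. It also shows that $v(\det(1+h))=O(1)$ on at least half of every $F^1$-orbit. So it remains to bound the set where $v(\disc h)\geq d$, for $n\geq2$, and it is enough to do so inside
\[
S=\{h\in H_t: z\in\Omega_{c_1},\ 1-z\in\Omega_{c_1}\},\qquad z=h(1+h)^{-1},
\]
for a suitable constant $c_1$. Note that $S\subset\Omega_{2c_1}$. By the proof of Lemma \ref{cayley}, $dh$ is proportional to $|\det z|^{-n}d^+z$ on the affine space $\{z:zt+(zt)^*=t\}$. Fix a diagonal matrix $\xi=-\xi^*$ with distinct entries and $v(\xi)>c_1$. The translations $z\mapsto z+s\xi$, for $s\in\oo\cap F_0$, preserve $S$ and $dh$. The polynomial $s\mapsto\disc(z+s\xi)$ has degree $n(n-1)$ and leading coefficient $\disc\xi$, and $\disc h=\det(1-z)^{2-2n}\disc z$. Applying the remark once more proves \eqref{small}.

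Next, a non-zero hermitian form has a non-isotropic vector. By scaling and compactness, every non-zero hermitian matrix $x$ therefore has a $K$-translate whose upper left entry has valuation at most $v(x)+O(1)$. Clearing the first row and column and using induction, we find a constant $c_2$ such that every $x\in X$ lies in $\Omega_{c_2}\cdot t$ for some diagonal $t$. With \eqref{small}, this gives the first assertion.

Suppose that $v(x)\geq0$ and $v(\det x)\leq\kappa'd$. The entries of $t$ then have valuations $O(d)$, where the constants now also depend on $\kappa'$. They matter only modulo norms of units, so $O(d^n)$ matrices $t$ suffice. Apply \eqref{small} with $c+2c_2$ in place of $c$, and note that
\[
\vol(\Omega_{c_2}\cdot t)\vol(H_t\cap\Omega_{c'})\leq\vol(\Omega_{c_2+c'})
\]
by Lemma \ref{cayley}.(1). It follows that the part of $E$ where $d(h)=d$ has measure $O(d^nq^{-\delta d})$. These bounds have a finite sum.
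\end{proof}

\subsection{Proof of Theorem \ref{comparison}}

By Lemma \ref{cayley}.(2), the difference $I_a-2I_a^\pm$ is the integral over $Y$ of the integrable function
\[
\Psi_a(x,h)=f(h)\bigl(\phi_a(y(x,h))-2\cdot\mathbf 1_{X^\pm}(x)\,\phi_a(x)\bigr).
\]
If $\kappa d(h)\leq a$, the sum over $x$ in \eqref{weyl} vanishes, by Proposition \ref{orbit} and Lemma \ref{half}. So only the region $\kappa d(h)>a$ contributes. Suppose that $\Psi_a(x,h)\neq0$ at a point of this region, and put $y=y(x,h)$. Then $h\in\Omega_c$. Since $x=y+y^*=(1+h^{-1})y$, we also have
\[
v(x)\geq0,\qquad v(\det x)\leq2n(a+1)+d(h)\leq\kappa'd(h),
\]
with $\kappa'=2n(\kappa+1)+1$. As $|\Psi_a|\leq2$, we obtain
\[
|I_a-2I_a^\pm|\leq2\vol\{(x,h)\in E:\kappa d(h)>a\}.
\]
This tends to $0$ by Lemma \ref{volume}. Theorem \ref{comparison} is proved, and with it Theorem \ref{indicator}.\qed

\section{The modular case}\label{secmod}

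Let $(\pi,V)$ be a supercuspidal representation over $\Fl$ on which $\varpi_0$ acts trivially, and keep the notation of Proposition \ref{types}. Let $\mathcal L$ be the set of isomorphism classes of integral irreducible representations of $G$ over $\Ql$ that are trivial on $\varpi_0$ and reduce to $\pi$.

\subsection{Distinction and lifts}

\begin{lemma}\label{count}
Every member of $\mathcal L$ is induced from an extension of some $\tilde\lambda$, and so is cuspidal. Every $\tilde\lambda$ arises in this way, and the cardinality of $\mathcal L$ is a power of $l$.
\end{lemma}

\begin{proof}
A member of $\mathcal L$ contains an irreducible representation of $J$ whose reduction contains $\lambda$. By Brauer reciprocity this is one of the $\tilde\lambda$. As $\bJ/J$ is cyclic, the member contains an extension of $\tilde\lambda$, and is then induced from it. Compact induction commutes with reduction. So, by Proposition \ref{types}.(3), the set $\mathcal L$ is in bijection with the set of extensions of the $\tilde\lambda$ that are trivial on $\varpi_0$ and reduce to $\Lambda$.

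Let $m$ be the order of the cyclic group $\bJ/\varpi_0^{\mathbb Z}J$. The extensions of a given $\tilde\lambda$ that are trivial on $\varpi_0$ have finite image and form a torsor under the $m$-th roots of unity in $\Ql$. Those of $\lambda$ form a torsor under the $m$-th roots of unity in $\Fl$. Reduction is equivariant, so the size of each of its fibres is the $l$-part of $m$. Since there are $l^k$ choices of $\tilde\lambda$, the lemma follows.
\end{proof}

\begin{proposition}\label{criterion}
For every $x\in X$, we have $\dim\Hom_{H_x}(\pi,1)\leq1$, with equality if and only if $\mathcal L$ has a $\sigma$-invariant member.
\end{proposition}

\begin{proof}
Elements of unitary groups have unit determinant, so the Mackey formula gives
\begin{equation}\label{mackey}
\Hom_{H_x}(\pi,1)\cong\prod_{x'\in\bJ\backslash(G\cdot x)}\Hom_{J\cap H_{x'}}(\lambda,1).
\end{equation}
The same formula holds for each member of $\mathcal L$, with its $\tilde\lambda$ in place of $\lambda$. Let $Q$ be a finite quotient of $J$ through which the projective envelope of $\lambda$ and its lift factor. Take finitely many of the representatives $x'$, and let $\Sigma$ be the disjoint union of the quotients of $Q$ by the images of the groups $J\cap H_{x'}$. The corresponding partial products are $\Hom_Q(\lambda,\Fl[\Sigma])$ and $\Hom_Q(\tilde\lambda,\Ql[\Sigma])$.

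For $A=\Zl$, $\Ql$ or $\Fl$, let $M_A$ be the component of $A[\Sigma]$ in the block of $\lambda$. By Proposition \ref{types}.(2), the simple modules of this block over $\Ql$ are the $\tilde\lambda$, and over $\Fl$ the block is Morita equivalent to $\Fl[T]/(T^{l^k})$. The algebra $\End_Q(A[\Sigma])$ has a basis indexed by the $Q$-orbits in $\Sigma\times\Sigma$. So its formation commutes with base change from $\Zl$, and the same holds for its direct factor $\End_Q(M_A)$.

By the case of characteristic $0$ and Lemma \ref{count}, the module $M_{\Ql}$ is multiplicity free. Hence $\End_Q(M_A)$ is commutative for $A=\Ql$, then for $A=\Zl$, and then for $A=\Fl$. If $M_{\Fl}$ were a direct sum of two non-zero modules, there would be a non-zero map from one to the other, since $\lambda$ is their only composition factor. Such a map does not commute with the projections. So $M_{\Fl}$ is zero or indecomposable, and in the second case the Morita equivalence shows that its socle is simple.

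Thus every finite partial product in \eqref{mackey} has dimension at most one, and so has the whole product. It is non-zero exactly when $M_{\Zl}\neq0$ for some $\Sigma$, that is, exactly when some member of $\mathcal L$ is distinguished by $H_x$. We conclude by Theorem \ref{main} in characteristic $0$.
\end{proof}

\subsection{Proof of Theorems \ref{main}, \ref{mult} and \ref{lift}}

If $\mathcal L$ has a $\sigma$-invariant member, then $\pi^\sigma\cong\pi$ by reduction. In view of Proposition \ref{criterion} and \S\ref{field}, all three theorems follow from the converse.

\begin{proposition}
If $\pi^\sigma\cong\pi$, then $\mathcal L$ has a $\sigma$-invariant member.
\end{proposition}

\begin{proof}
The involution $\sigma$ acts on $\mathcal L$. If $l$ is odd, it has a fixed point by Lemma \ref{count}.

Let $l=2$. By Proposition \ref{criterion}, it is enough to show that $\pi$ is distinguished by one unitary group. Let $x$ be the antidiagonal permutation matrix. Proposition \ref{basic}.(2) gives a non-degenerate bilinear form $B$ on $V$ with
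\[
B(\pi(g)w,\pi(\tau_x(g))w')=B(w,w').
\]
By Schur's lemma its transpose is $\pm B$, so it is symmetric. As $l=2$, the map $w\mapsto\sqrt{B(w,w)}$ is then linear, and it is $H_x$-invariant. We show that it is not zero.

Put $\psi(u)=\psi_0(\mathrm{tr}_{F/F_0}\sum_iu_{i,i+1})$ for $u\in U$, where $\psi_0$ is a non-trivial character of $F_0$. The involution $\tau_x$ preserves $U$ and inverts $\psi$. It also preserves the pro-$p$ subgroups $U_r$ defined by $v(u_{ij})\geq-r(j-i)$, which exhaust $U$. The projector $P_r$ onto the $\psi$-eigenspace of $U_r$ in $V$ is therefore self-adjoint for $B$. So, for $r$ large in terms of $w$ and $w'$,
\[
W(w,w'):=\int_UB(\pi(u)w,w')\psi(u)^{-1}du=\vol(U_r)\,B(P_rw,P_rw').
\]
The form $W$ factors in each variable through the line $V_{U,\psi}$. If $W\neq0$, then $W(w,w)\neq0$ for some $w$, so $B(P_rw,P_rw)\neq0$, as required.

To see that $W\neq0$, take $w$ with non-zero image in $V_{U,\psi}$. Let $S$ be the support of $g\mapsto B(\pi(g)w,w)$. It is compact modulo the centre, so $U\cap S^{-1}S\subset U_r$ for some $r$. Since $P_rw\neq0$ and $\pi$ is irreducible, $B(\pi(g)P_rw,w)\neq0$ for some $g\in G$. Then $gU_r$ meets $S$, so $gU\cap S\subset gU_r$. Hence
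\[
W(w,\pi(\tau_x(g))^{-1}w)=\vol(U_r)\,B(\pi(g)P_rw,w)\neq0.\qedhere
\]
\end{proof}

\end{document}
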